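# A short proof of the global Strichartz estimates for the Klein–Gordon equation on non-trapping scattering manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang and Zheng proved global Strichartz estimates without loss for the Klein–Gordon equation on non-trapping scattering manifolds, using the microlocal structure of the spectral measure. We deduce their theorem, endpoint included, from the standard $L^2$ local smoothing estimate. The proof uses a Morawetz identity, leading-order WKB plane waves, and one stationary phase estimate that serves all frequencies.

## 1. Introduction

Let $X$ be the interior of a compact connected manifold $\overline X$ of dimension $n\ge3$, with boundary $Y$ and boundary defining function $x$. Let $g$ be a non-trapping metric on $X$ which in a collar of $Y$ has the form
$$g=\frac{dx^2}{x^4}+\frac{h(x)}{x^2},$$
where $h(x)$ is a family of metrics on $Y$, smooth up to $x=0$. Put $H=-\Delta_g$, $\Lambda=\sqrt{1+H}$ and $H^s=\Lambda^{-s}L^2(X)$.

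Fix $\theta\in[0,1]$. For $q,r\in[2,\infty]$ put
$$\delta=\tfrac12-\tfrac1r,\qquad s(q,r)=(n+\theta)\delta-\tfrac1q .$$
The pair $(q,r)$ is *admissible* if $2/q\le(n-1+\theta)\delta$ and $(q,r,n,\theta)\ne(2,\infty,3,0)$.

**Theorem.** *Let $(q,r)$ be admissible and $s=s(q,r)$.*

*(a) Unless $\theta=0$, $r=\infty$ and $q\in\{2,\infty\}$, we have $\|e^{\pm it\Lambda}f\|_{L^q(\mathbb R;L^r)}\lesssim\|f\|_{H^s}$.*

*(b) Let $(\tilde q,\tilde r)$ be admissible with $s(\tilde q,\tilde r)=1-s$. If $(\partial_t^2-\Delta_g+1)u=F$ on $I\times X$, where $I\ni0$ is any interval, then*
$$\|u\|_{L^q(I;L^r)}+\|u\|_{C(I;H^s)}\lesssim\|u(0)\|_{H^s}+\|\partial_tu(0)\|_{H^{s-1}}+\|F\|_{L^{\tilde q'}(I;L^{\tilde r'})}.$$

Part (b) is exactly [ZZ, Theorem 1.1]. Part (a) also covers pairs that have no partner $(\tilde q,\tilde r)$. Its two exceptions fail on $\mathbb R^n$. For $q=\infty$ this is because $H^{n/2}\not\subset L^\infty$. For $q=2$, scaling the mass to zero would contradict [GLNY, Theorem 1.1].

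### Previous proofs

The proof in [ZZ] is the only one I know in this generality. It rests on Hassell and Zhang's oscillatory representation of the microlocalized spectral measure [HZ]. That representation rests in turn on the description of the spectral measure as a Legendre distribution at fixed, high and low energy [HV, HW, GHS]. The proof also uses a square function estimate derived from Gaussian heat kernel bounds [Z], and separate oscillatory integral arguments at low and high frequency. Recent work on dispersion in this geometry [JZ] uses the same framework.

For related equations, Bouclet–Mizutani [BM] and Dinh [D] use Isozaki–Kitada parametrices, semiclassical and rescaled pseudodifferential calculi, and propagation estimates. Hassell, Tao and Wunsch [HTW] treated the Schrödinger equation with only a leading-order parametrix and local smoothing, but for bounded times and $q>2$. The obstacle to long times is that the errors accumulate [HZ, §1.3].

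### What is new

The contribution is the proof. It needs no description of the spectral measure, no higher-order parametrix, no pseudodifferential calculus on $X$, and no Gaussian heat kernel bounds.

Near a point of $\overline X$ and a direction, we expand the solution in approximate plane waves with time-dependent coefficients. In non-radial directions, the variation of the coefficients is square summable over dyadic space-time boxes, by the Morawetz estimate. In radial directions, we replace the coefficients by their limit as the wave escapes. This costs only an error in $L^2_{t,z}$, so nothing accumulates and $q=2$ needs no extra argument.

Several ideas are borrowed:

- Thin cones, angular smoothing and the determinant amplitude appear in [HTW].
- Time slicing comes from [ST, BGT].
- Outgoing phases and the choice of a favourable time direction come from [IK, BT].
- The Sobolev argument at low frequency comes from [BR, BM].
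- Changing the dispersion relation in an $L^2$ estimate is classical; see [RS].

### Quoted results

Besides textbook analysis, we use four results. Only the first involves non-trapping, and it is a pure $L^2$ estimate.

**(S)** *Local smoothing* [BR, Corollary 1.4]: $\|x\Lambda^{1/2}e^{itH}f\|_{L^2(\mathbb R\times X)}\lesssim\|f\|_{L^2}$.

**(KT)** [KT, Theorem 1.2]: Suppose $\|U(t)\|_{L^2\to L^2}\lesssim1$ and $\|U(t)U(t')^*\|_{L^1\to L^\infty}\lesssim M\langle t-t'\rangle^{-\sigma}$. Then $\|U(t)F\|_{L^qL^r}\lesssim M^\delta\|F\|_{L^2}$ whenever $q,r\ge2$, $1/q\le\sigma\delta$ and $(q,r,\sigma)\ne(2,\infty,1)$. (To reduce to $M=1$, multiply the measure on the target by $M$ and $U$ by $M^{-1/2}$.)

**(LP)** Stein's inequality for symmetric diffusion semigroups [St, Chapter IV]: since $\ker H=0$, for $1<r<\infty$ and $f\in L^2$,
$$\|f\|_{L^r}\lesssim\Big\|\Big(\int_0^\infty|\tau He^{-\tau H}f|^2\,\frac{d\tau}\tau\Big)^{1/2}\Big\|_{L^r}.$$

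**(CK)** [CK]: If $F\mapsto\int K(t,\tau)F(\tau)\,d\tau$ is bounded from $L^p(\mathbb R;B_1)$ to $L^q(\mathbb R;B_2)$, with $B_1,B_2$ Banach spaces and $p<q$, then so is its truncation to $\tau<t$.

## 2. Reduction to unit frequency

Let $\lambda\in2^{\mathbb Z}$. All constants below are independent of $\lambda$. Put
$$L=\max(1,\lambda),\qquad P=\lambda^{-2}H,\qquad \omega(\mu)=L\lambda^{-2}\sqrt{1+\lambda^2\mu^2},\qquad 2^*=\tfrac{2n}{n-2}.$$
Thus $-P$ is the Laplacian of $\lambda^2g$. For $\frac18\le\mu\le8$,
$$\omega\sim\omega(1),\qquad \omega'\sim1,\qquad \omega''\sim L^{-2},\qquad |\omega^{(k)}|\le C_k\quad(k\ge1).\tag{1}$$

**Proposition 1.** *Take all norms in the metric $\lambda^2g$. Let $f=1_{[1,2]}(\sqrt P)f$ with $\|f\|_{L^2}=1$, and let $u=e^{-it\omega(\sqrt P)}f$. Let $(q,r)$ be admissible; if $\lambda<1$, assume $(q,r,\theta)=(2,2^*,1)$. Then $\|u\|_{L^qL^r}\lesssim L^{\theta\delta}$.*

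**Proof of the Theorem from Proposition 1.** Let $f_\lambda=1_{[\lambda,2\lambda)}(\sqrt H)f$. By density we may assume that only finitely many $f_\lambda$ are nonzero. Undoing the scaling multiplies the bound by $\lambda^{n\delta}(L/\lambda^2)^{1/q}$. So, for the exponents of Proposition 1,
$$\|e^{\pm it\Lambda}f_\lambda\|_{L^qL^r}\lesssim L^s\|f_\lambda\|_{L^2}.\tag{2}$$
If $r<\infty$, then (LP), Minkowski's inequality and Cauchy–Schwarz sum these bounds:
$$\|e^{\pm it\Lambda}f\|_{L^qL^r}^2\lesssim\int_0^\infty\Big(\sum_\lambda\min\big(\tau\lambda^2,\tfrac1{\tau\lambda^2}\big)L^s\|f_\lambda\|_{L^2}\Big)^2\frac{d\tau}\tau\lesssim\|f\|_{H^s}^2.\tag{3}$$

*Frequencies $\lambda<1$.* Here (3) gives the $L^2L^{2^*}$ bound. Interpolation with $L^\infty L^2$ gives $L^qL^{r_0}$, where $2/q=n(\frac12-\frac1{r_0})$. Admissibility implies $r\ge r_0$. Since $X$ has bounded geometry, $e^{-H}$ maps $L^{r_0}$ to $L^r$. Writing $f=e^{-H}(e^Hf)$ gives (a).

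*Frequencies $\lambda\ge1$.* Only $r=\infty$ remains. If $\theta>0$, use (2) with $\theta/2$ in place of $\theta$. This gains the summable factor $\lambda^{-\theta/4}$.

If $\theta=0$, take $2<q_0<q<q_1<\infty$. By (2), the $L^{q_k}L^\infty$ norm is at most $C\sum\lambda^{n/2-1/q_k}\|f_\lambda\|_{L^2}$ for $k=0,1$. Real interpolation bounds the $L^qL^\infty$ norm by the $\ell^q$ norm of $\lambda^s\|f_\lambda\|_{L^2}$, hence by its $\ell^2$ norm (compare [FW]). This proves (a).

For (b), admissibility gives $s(q,r)\ge\frac{n+1+\theta}{n-1+\theta}\cdot\frac1q$, and likewise for $(\tilde q,\tilde r)$. Hence $0\le s\le1$ and $\tilde q'<q$. The exceptions in (a) have $s\ge\frac32$, so (a) applies to both pairs. By duality,
$$\Big\|\int\Lambda^{-1}e^{\pm i\tau\Lambda}F(\tau)\,d\tau\Big\|_{H^s}\lesssim\|F\|_{L^{\tilde q'}L^{\tilde r'}}.$$
Applied to $F$ restricted to time intervals, this bounds the Duhamel term in $C(I;H^s)$. Combined with (a) and (CK), it bounds that term in $L^qL^r$. ∎

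The rest of the paper proves Proposition 1. **From now on $g$, $\nabla$, $\Delta$ and all norms refer to the rescaled metric.** We write $\|\cdot\|$ for a spatial $L^2$ norm and $\|\cdot\|_2$ for a space-time $L^2$ norm.

## 3. Weighted $L^2$ bounds

Put $\rho=\lambda/x$. Then $|\nabla\rho|\lesssim1$ and $|\Delta\rho|\lesssim\rho^{-1}$ on $X$. In the collar $g=d\rho^2+\rho^2h(\lambda/\rho)$, and there we write $\nabla_Y$ for the angular part of the gradient.

For the Schrödinger wave $w=e^{-itP}f$, estimate (S) rescales to $\|\rho^{-1}w\|_2\lesssim L^{-1/2}$. Taking the Fourier transform in time gives
$$w=\int_1^2e^{-it\mu^2}u_\mu\,d\mu,\qquad Pu_\mu=\mu^2u_\mu,\qquad\int_1^2\|\rho^{-1}u_\mu\|^2d\mu\lesssim L^{-1}.$$
Thus $u_\mu\,d\mu$ is the spectral resolution of $f$, and $u=\int_1^2e^{-it\omega(\mu)}u_\mu\,d\mu$.

For $v_\mu$ with values in a Hilbert space, Plancherel's theorem and the triangle inequality give
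$$\Big\|\int_1^2e^{-it\omega(\mu)}v_\mu\,d\mu\Big\|_{L^q_t}\lesssim\|v_\mu\|_{L^2_\mu}\qquad(2\le q\le\infty).\tag{4}$$
For $q=2$ the two sides are comparable, and the same holds with $\mu^2$ in place of $\omega$. So weighted $L^2_tL^2$ bounds for $u$ and $w$, or for their derivatives, are equivalent. They also imply the corresponding $L^q_tL^2$ bounds.

**Lemma 2.** *We have*
$$\|\rho^{-1}u\|_2+\|\langle\rho\rangle^{-1}\nabla u\|_2\lesssim L^{-1/2},\tag{5}$$
$$\|\langle\rho\rangle^{-3/4}u\|_2+\|\langle\rho\rangle^{-1/2}\nabla_Yu\|_2\lesssim1.\tag{6}$$

*Proof.* Let $\chi_*$ be smooth and nondecreasing, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Integrate the identity $\frac12\Delta|u_\mu|^2=|\nabla u_\mu|^2-\mu^2|u_\mu|^2$ against $\langle\rho\rangle^{-2\sigma}(1-\chi_*(\rho/R))$, whose Laplacian is $O(\rho^{-2})$. Letting $R\to\infty$ gives, for $\sigma\ge0$,
$$\|\langle\rho\rangle^{-\sigma}\nabla u_\mu\|^2=\mu^2\|\langle\rho\rangle^{-\sigma}u_\mu\|^2+O(\|\rho^{-1}u_\mu\|^2).\tag{7}$$
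The case $\sigma=1$ proves (5).

Now let $R=CL$ with $C$ large. By (5), $\langle\rho\rangle^{-1/2}\nabla w$ is bounded in $L^2(\mathbb R\times\{\rho\le2R\})$. Use the multiplier $m=\chi_*(\rho/R)(\rho-\rho^{1/2})$ in the Morawetz identity
$$\frac d{dt}\operatorname{Im}\int\bar w\,\nabla m\cdot\nabla w=\int2\operatorname{Hess}m(\nabla w,\nabla\bar w)-\tfrac12(\Delta^2m)|w|^2 .$$
The quantity being differentiated is bounded. Also $|\Delta^2m|\lesssim\rho^{-2}$ and $|\operatorname{Hess}m|\lesssim\langle\rho\rangle^{-1}$. So the last term, and the Hessian term on $\{\rho\le2R\}$, have bounded time integrals.

On $\{\rho\ge2R\}$ we have $\operatorname{Hess}\rho=\rho(h-\frac12x\partial_xh)\ge\frac12\rho h$. Hence
$$\operatorname{Hess}m(\nabla w,\nabla\bar w)\gtrsim\rho^{-3/2}|\nabla w|^2+\rho^{-1}|\nabla_Yw|^2$$
there. Integrating in time and using (7) with $\sigma=3/4$ proves (6). ∎

## 4. Localization to a point and a direction

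Write $z=(\hat z,z_n)\in\mathbb R^n$ and $\mathbf e=(0,1)$. Near $p\in\overline X$ we use the following coordinates.

- If $p\in Y$, take coordinates $y$ on $Y$, centred at $p$ and orthonormal there for $h(0)$. Put $z=\rho\,(y,1)$ and $\Omega_\varepsilon=\{z_n>L\varepsilon^{-2},\ |\hat z|<\varepsilon z_n\}$.
- Points $p\in X$ are used only when $\lambda\ge1$. Take coordinates $y$, centred at $p$ and orthonormal there for the original metric. Put $z=\lambda(\mathbf e+y)$ and $\Omega_\varepsilon=\{|y|<\varepsilon\}$.

In both cases $\Omega_\varepsilon$ is the dilate by $L$ of a fixed convex set, and it lies within $O(\varepsilon)$ of $p$ in $\overline X$. On it $|z|\sim\rho\gtrsim L$.

Call $c$ a *symbol* if $|\partial_z^\alpha c|\le C_\alpha|z|^{-|\alpha|}$. If $c$ also depends on a frequency variable, we require the same of all derivatives in that variable. Symbols satisfy
$$|c(z)-c(z')|\lesssim|z-z'|/|z'|.\tag{8}$$
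Smooth functions on $\overline X$ are symbols. This includes the coefficients $g^{jk}$ in the coordinates $z$, which equal $\delta^{jk}$ at $p$.

Fix a small $\varepsilon_0$, and a symbol $\chi_0$ supported in $\Omega_{\varepsilon_0/2}$ and equal to $1$ on $\Omega_{\varepsilon_0/3}$. Let $D=-i\partial_z$.

**Proposition 3.** *For each $p$ and each unit vector $\xi_0$ there is $\varepsilon'>0$ with the following property. If $\gamma\in C_c^\infty(\mathbb R^n)$ is supported within $\varepsilon'$ of the segment $\ell=[\xi_0/4,4\xi_0]$, then*
$$\|\gamma(D)(\chi_0u)\|_{L^qL^r(\Omega_{\varepsilon'})}\lesssim L^{\theta\delta}.$$

**Proof of Proposition 1 from Proposition 3.** Take $\psi\in C_c^\infty(\{\frac14<|\eta|<4\})$ equal to $1$ for $\frac12\le|\eta|\le3$. We first bound $(1-\psi(D))(\chi_0u)$.

Freeze $z\in\Omega_{\varepsilon_0}$ and let $P_z=g^{jk}(z)D_jD_k$. For small $\varepsilon_0$, the Fourier multiplier $(1-\psi(D))(P_z-\mu^2)^{-1}$ is smooth and of order $-2$. So its kernel is $O(|z-z'|^{2-n}\langle z-z'\rangle^{-N})$ for every $N$. Moreover
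$$(P_z-\mu^2)(\chi_0u_\mu)=(P_z-P)(\chi_0u_\mu)+[P,\chi_0]u_\mu .$$
By (8), the derivatives of order at most $n$ of this function at $z'$ are bounded by
$$C\langle z-z'\rangle\,|z'|^{-1}\sum_{|\alpha|\le n+2}|\partial^\alpha u_\mu(z')|.$$
Young's inequality and interior elliptic estimates on balls of fixed radius give
$$\|(1-\psi(D))(\chi_0u_\mu)\|_{H^n(\Omega_{\varepsilon_0})}\lesssim\|\rho^{-1}u_\mu\|.$$
By (4) and Sobolev embedding, $(1-\psi(D))(\chi_0u)$ is bounded in $L^qL^r(\Omega_{\varepsilon_0})$.

By compactness, $\psi$ is a finite sum of functions $\gamma$ as in Proposition 3. So $u$ satisfies the required bound on some $\Omega_{\varepsilon(p)}$. For $\lambda\ge1$ these sets are neighbourhoods of $p$ that do not depend on $\lambda$, and finitely many cover $X$.

For $\lambda<1$, finitely many of them cover $\{\rho>R\}$ for a fixed $R$. For the remaining region we use
$$\|v\|_{L^{2^*}}\lesssim\|\nabla v\|+\|\rho^{-1}v\|.$$
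This inequality is scale invariant, and it follows from the Euclidean Sobolev inequality by a smooth partition of unity on $\overline X$. Taking $v=\langle\rho\rangle^{-1}u(t)$ and using (5) bounds $u$ in $L^2L^{2^*}(\{\rho\le R\})$. ∎

## 5. Plane waves

Fix $(p,\xi_0)$. Call it *radial* if $p\in Y$ and $\xi_0=\pm\mathbf e$. Otherwise fix an index $j$ with $(\xi_0)_j\ne0$, taking $j<n$ if $p\in Y$.

**Lemma 4.** *For $z$ near $p$ and $\xi$ in a conic neighbourhood of $\xi_0$, there is a real solution $\varphi(z,\xi)$ of $|\nabla\varphi|=|\xi|$, homogeneous of degree one in $\xi$, of the form*
$$\varphi=\lambda\beta(y,\xi)\quad(p\in X),\qquad\varphi=\rho\,\beta(x,y,\xi)\quad(p\in Y).$$
*Here $\beta$ is smooth on $\overline X$ near $p$ and independent of $\lambda$. The same is true of $\partial_z\varphi$, and $\partial_z\varphi=\xi$ at $p$.*

*Proof.* It suffices to take $|\xi|=1$. For $p\in X$, solve $|d\beta|=1$ in the original metric, with $\beta=y\cdot\xi$ on $\{y_j=0\}$ and $d\beta(0)=\xi$. This Cauchy problem is non-characteristic.

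For $p\in Y$ we have $\partial_z\varphi=(\beta_y,\ \beta-x\beta_x-y\cdot\beta_y)$, and the equation reads
$$(\beta-x\beta_x)^2+|\beta_y|_{h(x)}^2=1.\tag{9}$$
Extend $h$ smoothly to $x<0$. In the non-radial case, prescribe $\beta=\xi_n+y\cdot\hat\xi$ on $\{y_j=0\}$ and $\beta_y(0)=\hat\xi$. This problem is again non-characteristic.

Now let $\xi_0=\mathbf e$. The function $\beta=1-xW$ solves (9) if
$$W_x+Q(x,y,W_y)=0,\qquad Q(x,y,\eta)=\frac{|\eta|_{h(x)}^2}{1+\big(1-x^2|\eta|_{h(x)}^2\big)^{1/2}}.$$
Regard $x$ as time. This Hamilton–Jacobi equation is solved by the action $W$ of the trajectory from $y_0$ at time $0$ to $y$ at time $x$, and $W_y$ is the final momentum.

To construct that trajectory, write time as $\tau x$ with $0\le\tau\le1$, and momentum as $\zeta/x$. The action becomes $xW$, and the Hamiltonian becomes
$$\frac{|\zeta|_{h(\tau x)}^2}{1+\big(1-\tau^2|\zeta|_{h(\tau x)}^2\big)^{1/2}}=\tfrac12|\zeta|_{h(\tau x)}^2+O(|\zeta|^4).$$
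This is smooth in the parameter $x$, including at $x=0$. To first order in $(x,y_0,\zeta_0)$, its time-one flow is $(y_0,\zeta_0)\mapsto(y_0+\zeta_0,\zeta_0)$. By the implicit function theorem the trajectory exists, and $\beta$ is smooth in $(x,y,y_0)$ near $0$. Moreover $\beta(0)=1$, and $\beta_y=y_0-y$ to first order.

By (9), the map $y_0\mapsto\partial_z\varphi|_p=(\beta_y,\beta)|_{x=y=0}$ takes values in the unit sphere. It is therefore a diffeomorphism onto a neighbourhood of $\mathbf e$ in the sphere, and we use its value as the parameter $\xi$. For $\xi_0=-\mathbf e$, take $-\varphi(z,-\xi)$. ∎

Define the symbol
$$A=(\det\partial_z\partial_\xi\varphi)^{1/2}(\det g)^{-1/4}.$$
Differentiating $|\nabla\varphi|^2=|\xi|^2$ in $\xi$ shows that the map $z\mapsto\partial_\xi\varphi$ sends $\nabla\varphi$ to the constant vector field $\xi$. It also sends $A^2\,d\mathrm{vol}$ to Lebesgue measure. So $A$ solves the transport equation
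$$\operatorname{div}(A^2\nabla\varphi)=0.\tag{10}$$

Fix a small compact convex neighbourhood $\Gamma$ of $\ell$, and then a small $\varepsilon<\varepsilon_0/3$. An *amplitude* is a function $a(z,\xi)$ that vanishes outside $\Omega_\varepsilon\times\Gamma$, is measurable in $z$, and has bounded $\xi$-derivatives of every order $\ge0$. Put
$$J_aF(z)=\int e^{i\varphi(z,\xi)}a(z,\xi)F(\xi)\,d\xi .$$
Adjoints are taken with respect to $d\xi$ and $d\mathrm{vol}$. We write $\omega$ for $\omega(|\xi|)$.

Since $\Omega_\varepsilon$ is convex,
$$\varphi(z,\xi)-\varphi(z',\xi)=(z-z')\cdot\eta,\qquad\eta=\int_0^1\partial_z\varphi\big((1-\tau)z+\tau z',\xi\big)\,d\tau.\tag{11}$$
By Lemma 4, $\eta=\xi+O(\varepsilon)$ in each $C^k$ norm in $\xi$, uniformly in $z$ and $z'$.

**Lemma 5.** *For every amplitude $a$, the operator $J_a:L^2\to L^2\cap L^\infty$ is bounded, and*
$$\|J_ae^{\pm it\omega}F\|_{L^qL^r}\lesssim L^{\theta\delta}\|F\|.$$

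*Proof.* The kernel of $J_ae^{-it\omega}J_a^*$ is
$$K=\int e^{i((z-z')\cdot\eta-t\omega)}a(z,\xi)\,\overline{a(z',\xi)}\,d\xi .$$
Let $d=|z-z'|$. The gradient of the phase is $z-z'-t\,\partial_\xi\omega+O(\varepsilon d)$. So, unless $d\sim|t|\ge1$, integration by parts gives $|K|\lesssim(1+d+|t|)^{-N}$. At $t=0$ this proves the $L^2$ bound, by Schur's test. The $L^\infty$ bound is Cauchy–Schwarz.

Let $d\sim|t|\ge1$, and write $\xi=\mu\nu$ with $|\nu|=1$. The phase is $\mu d\,\Phi(\nu)-t\omega(\mu)$, where $\Phi$ is an $O(\varepsilon)$ perturbation of the height function $\nu\cdot(z-z')/d$ on the sphere. Hence $|\Phi'|+|\det\Phi''|\gtrsim1$.

By stationary phase, the $\nu$-integral is $O(d^{-(n+1)/2})$ plus a bounded number of terms
$$d^{-(n-1)/2}e^{i\mu d\,\Phi(\nu_*)}c(\mu).$$
Here $\nu_*$ is a critical point of $\Phi$, and $c$ is bounded in $C^1$. Since $\omega''\sim L^{-2}$, van der Corput's lemma in $\mu$ gives a further factor $\min(1,L|t|^{-1/2})\le L^\theta|t|^{-\theta/2}$.

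Thus $|K|\lesssim L^\theta\langle t\rangle^{-(n-1+\theta)/2}$ in all cases, and (KT) applies. ∎

Fix a real $\tilde\gamma\in C_c^\infty(\operatorname{int}\Gamma)$ equal to $1$ near $\ell$, and take $\varepsilon'\ll\varepsilon$. Let $\gamma$ be as in Proposition 3, and let $\chi(z)$ be a real symbol supported in $\Omega_\varepsilon$, to be chosen later. From now on
$$a=(2\pi)^{-n}1_{\Omega_{\varepsilon'}}(z)\,\gamma(\partial_z\varphi)\,A,\qquad b=\chi(z)\,\tilde\gamma(\xi)\,A .$$
On the support of $a$, the point $\xi$ is within $O(\varepsilon')$ of $\ell$, so $\tilde\gamma=1$ there.

**Lemma 6.** *At every $z\in\Omega_{\varepsilon'}$ with $\chi(z)=1$,*
$$|\gamma(D)(\chi_0u)-J_aJ_b^*u|(z)\lesssim\int_{\Omega_{\varepsilon_0}}\langle z-z'\rangle^{-n-1}|z'|^{-1}|u(z')|\,dz'.$$
*The right side is bounded in $L^qL^r$.*

*Proof.* Change variables from $\xi$ to $\eta$ in (11) (Kuranishi's trick). For $z'\in\Omega_\varepsilon$, the kernel of $J_aJ_b^*$ with respect to $dz'$ becomes $\int e^{i(z-z')\cdot\eta}B(z,z',\eta)\,d\eta$, where
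$$B=a(z,\xi)\,b(z',\xi)\,\frac{\sqrt{\det g(z')}}{\det\partial_\xi\eta}.$$
By the definition of $A$, we have $B(z,z,\eta)=(2\pi)^{-n}\gamma(\eta)$.

Since $|(1-\tau)z+\tau z'|\gtrsim\tau|z'|$, both $\eta$ and $B$ are symbols in $z'$, uniformly in $z$. By (8) and integration by parts in $\eta$, the kernels of $J_aJ_b^*$ and $\gamma(D)\chi_0$ differ by $O(|z'|^{-1}\langle z-z'\rangle^{-N})$.

For $z'\notin\Omega_\varepsilon$, the first kernel vanishes and $|z-z'|\gtrsim|z'|$, so the same bound holds. The last assertion follows from Young's inequality, (4) and (5). ∎

## 6. Proof of Proposition 3

By Lemma 6 it remains to estimate $J_av$, where $v=J_b^*u$.

We have $\omega(\mu)^2=\text{const}+\kappa\mu^2$ with $\kappa=L^2/\lambda^2$. By (1), the function $\kappa/\omega=\omega'/\mu$ is bounded with all its derivatives. Define the amplitude
$$E=\frac\kappa\omega\,e^{-i\varphi}(P-|\xi|^2)(be^{i\varphi})=-\frac\kappa\omega\big(2i\tilde\gamma A\,\nabla\varphi\cdot\nabla\chi+\Delta b\big).\tag{12}$$
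The second equality uses the eikonal equation and (10). Thus $|z|E$ is a symbol, and $|z|^2E$ is a symbol on any open set where $\chi=1$.

The equation for $u$ gives $\partial_t^2v+\omega^2v=-\omega J_E^*u$. Put $F_\pm=\frac12e^{\pm it\omega}(v\pm i\omega^{-1}\partial_tv)$. Then
$$v=\sum_\pm e^{\mp it\omega}F_\pm(t),\qquad F_\pm'=\mp\tfrac i2e^{\pm it\omega}J_E^*u,\qquad\|F_\pm\|\lesssim\|J_b^*u\|+\|J_b^*u^\sharp\|.\tag{13}$$
Here $u^\sharp=\partial_tu/\omega(1)$ is a solution of the same kind as $u$, with data of norm at most $2$. So Lemma 2 applies to it too.

### The non-radial case

For dyadic $T\gtrsim L$, choose $\chi$ supported in $S_T=\Omega_\varepsilon\cap\{T/2<|z|<4T\}$ and equal to $1$ on $S_T'=\Omega_{\varepsilon'}\cap\{T\le|z|<2T\}$, with uniform symbol bounds. Put
$$N_T=\sum_{w\in\{u,u^\sharp\}}\Big(T^{-1/2}\|\partial_jw\|_{L^2(\mathbb R\times S_T)}+T^{-3/2}\|w\|_{L^2(\mathbb R\times S_T)}\Big).$$
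Then $\sum_TN_T^2\lesssim1$. If $p\in Y$, this follows from (6), because $\partial_j$ is an angular derivative. If $p\in X$, it follows from (5), because $S_T$ is empty unless $T\sim L$.

Both $b$ and $TE$ are symbols supported in $S_T$, and $|\partial_j\varphi|\gtrsim1$ on their supports. Integrate by parts once in $z_j$ in $J_b^*$ and in $J_E^*$. The $L^2$ bound of Lemma 5 and (13) then give
$$T^{-1/2}\|F_\pm\|_2+T^{1/2}\|F_\pm'\|_2\lesssim N_T.\tag{14}$$

On a time interval $I$ of length $T$, write $F_\pm(t)=F_\pm(t_0)+\int_{t_0}^tF_\pm'$, where $t_0$ minimizes $\|F_\pm\|$ on $I$. Lemma 5 and Minkowski's inequality give
$$\|J_ae^{\mp it\omega}F_\pm(t)\|_{L^q(I;L^r)}\lesssim L^{\theta\delta}\Big(T^{-1/2}\|F_\pm\|_{L^2(I;L^2)}+T^{1/2}\|F_\pm'\|_{L^2(I;L^2)}\Big).$$
Since $q,r\ge2$, we may sum these bounds in $\ell^2$, first over intervals $I$ that tile $\mathbb R$ and then over the disjoint sets $S_T'$. By (14) and Lemma 6,
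$$\|\gamma(D)(\chi_0u)\|_{L^qL^r(\Omega_{\varepsilon'})}\lesssim1+L^{\theta\delta}\Big(\sum_TN_T^2\Big)^{1/2}\lesssim L^{\theta\delta}.$$

### The radial case

Let $\xi_0=\mathbf e$, and choose $\chi=1$ on $\Omega_{\varepsilon/2}$. We claim that
$$\|J_ae^{i\tau\omega}J_E^*w\|_{L^2\cap L^\infty}\lesssim\langle\tau\rangle^{-5/4}\|\langle\rho\rangle^{-3/4}w\|\qquad(\tau\ge0).\tag{15}$$

The kernel of this operator is an integral in $\xi$ with phase $\Psi=\varphi(z,\xi)-\varphi(z',\xi)+\tau\omega$. Lemma 4 gives $\beta=\xi_n+y\cdot\hat\xi+O(x+|y|^2)$, also after differentiation in $\xi$. Hence $\partial_\xi\varphi=z+O(\varepsilon^2|z|)$ on $\Omega_\varepsilon$, and
$$\partial_\xi\Psi=Z-z'+O\big(\varepsilon^2(|z|+|z'|)\big),\qquad Z=z+\tau\,\partial_\xi\omega .\tag{16}$$

Since $\varepsilon'\ll\varepsilon$, on the support of $a$ we have $Z\in\Omega_{\varepsilon/3}$ and $Z_n\ge2c(|z|+\tau)$, for an absolute constant $c>0$. Split $w$ according to the set
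$$G_\tau=\{z'\in\Omega_{\varepsilon/2}:z_n'>c\tau\}.$$

On $G_\tau$ the function $|z'|^2E$ is an amplitude, and $|z'|^{-2}\lesssim\langle\tau\rangle^{-5/4}|z'|^{-3/4}$. So the first part of Lemma 5 proves (15) for $1_{G_\tau}w$.

Let $z'\in\Omega_\varepsilon\setminus G_\tau$. Then either $z_n'\le\max(c\tau,4L\varepsilon^{-2})\le Z_n/2$, or $|\hat z'|\ge\varepsilon z_n'/2$ while $|\hat Z|<\varepsilon Z_n/3$. In both cases
$$|Z-z'|\ge c'\varepsilon\,(|z|+|z'|+\tau).$$
Neither $c'$ nor the constant in (16) depends on $\varepsilon$. So for small $\varepsilon$ we have $|\partial_\xi\Psi|\gtrsim|z|+|z'|+\tau$. All higher $\xi$-derivatives of $\Psi$ are $O(|z|+|z'|+\tau)$. Integration by parts bounds this part of the kernel by $C_N(|z|+|z'|+\tau)^{-N}$. Since $|z|\ge1$, this completes the proof of (15).

By (13), $F_\pm(t)$ is bounded in $L^2$. Let $F_\pm^\infty$ be a weak limit along a sequence $t_k\to\pm\infty$. Integrate $F_\pm'$ from $t$ to $t_k$ and let $k\to\infty$, which (15) permits. We obtain
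$$J_ae^{\mp it\omega}F_\pm(t)=J_ae^{\mp it\omega}F_\pm^\infty+\frac i2\int_0^\infty J_ae^{i\tau\omega}J_E^*\,u(t\pm\tau)\,d\tau .$$
By Lemma 5, the first term is $O(L^{\theta\delta})$ in $L^qL^r$. By (15) and Minkowski's inequality, the $L^qL^r$ norm of the second is at most $C\|\langle\rho\rangle^{-3/4}u\|_{L^qL^2}$. This is bounded by (4) and (6). Lemma 6 now gives Proposition 3.

If $\xi_0=-\mathbf e$, it is $-\partial_\xi\omega$ that points outward. Then (15) holds with $e^{-i\tau\omega}$ in place of $e^{i\tau\omega}$, and we take $t_k\to\mp\infty$ instead.

This proves Proposition 3, and with it the Theorem. ∎
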